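\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tt}{\widetilde{\mathcal{T}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ct}{\widetilde{\mathcal{C}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gt}{\widetilde{\mathcal{G}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ut}{\widetilde{\mathcal{U}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[The universal invariant of tied singular links]{Graphs and the universal Homflypt type invariant of tied singular links}
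\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aicardi and Juyumaya used the bt--algebra to define Homflypt type invariants $\Phi$ and $\Psi$ of singular links and of tied singular links. We determine all the invariants of tied singular links that obey the skein rule of this algebra. The skein module is free, with a basis indexed by the finite graphs having two kinds of loops, and the coordinates of a link are given by a state sum. We find exactly for which rings and parameters this description holds. It follows that the Markov traces of degree $m$ on the singular bt--algebra form a space of dimension $m^{(1+o(1))m}$. The universal invariant separates $m!/2$ links with $m$ singular points on which all desingularizations in the bt--algebra agree. Finally, we prove that neither of $\Phi$ and $\Psi$ determines the other, which settles a question left open by Aicardi and Juyumaya.
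\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A tied link is a link together with a set partition of its components \cite{AJtied}. In \cite{AJ}, Aicardi and Juyumaya extended this notion to singular links. They also obtained four invariants $\Phi,\Psi,\Phi',\Psi'$ by sending the singular braid monoid to the bt--algebra and applying the Markov trace of \cite{AJtrace}. These invariants separate singular links having the same Paris--Rabenda polynomial. The strongest invariants of this kind known to us are those of Flores and Roque--M\'arquez \cite{FR}, who used the two parameter bt--algebra of \cite{AJtwo}. They also defined a singular bt--algebra and constructed a Markov trace on it, and they showed that the resulting invariant is equivalent to one obtained by desingularization. For an extension of Aicardi's invariant of colored links to singular links, see \cite{BCR}.
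\smallbreak
Without ties, desingularization gives everything. Paris and Rabenda \cite{PR} proved that the singular Hecke algebra has just $m+1$ independent Markov traces in degree $m$, so that their polynomial, which is essentially that of Kauffman and Vogel \cite{KV}, is universal. Paris and Wagner \cite{PW} computed the corresponding skein module. Here we solve the same problem with ties, and we find that desingularization gives only a small part of the answer.
\smallbreak
Our main result, Theorem \ref{main}, says that the skein module of tied singular links is the free module on the finite graphs with two kinds of loops. The isomorphism is the invariant
$$
\U(L,J)=\sum_{(s,K)}c^{\lk(K)}\prod_{B\in K}P(B)\cdot\Gamma(s,K).
$$
Here $s$ resolves the singular points of $L$, the partition $K$ divides the resolved link into sublinks $B$ compatibly with the ties $J$, and $P$ is the Homflypt polynomial. The graph $\Gamma(s,K)$ records which sublinks meet at each singular point. We prove the same result for ties that are not allowed to slide through singular points; this second theory is needed to include $\Psi$. In both theories we work over a commutative ring, and our conditions on the parameters are necessary and sufficient. They hold for the three bt--algebras used in \cite{AJ,FR}.
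\smallbreak
There are three applications. First, we classify the Markov traces on the singular bt--algebra. In degrees $m=0,1,2,3,\ldots$ they form spaces of dimensions $1,3,13,52,\ldots$, and these numbers grow as $m^{(1+o(1))m}$. Second, on singular links without ties, the universal invariant determines all the invariants obtained by desingularization in the bt--algebra, and it is strictly stronger than all of them together exactly when there are at least two singular points. Third, it is left open in \cite[end of Subsection 8.2]{AJ} whether $\Psi$ separates two singular links that $\Phi$ does not. We show that it does, and that the opposite happens as well.
\smallbreak
For links without singular points, our state sum reduces to the formulas in terms of sublinks due to Poulain d'Andecy and Wagner \cite{PdW} and to Lickorish \cite[Appendix]{CJKL}. The passage from ties to colors by M\"obius inversion is also known for the bt--algebra, cf.\ \cite{ERH}. We use the theorem of Paris and Wagner for the singular points that involve one color. The new step concerns those that involve several colors. It rests on comparing the passage of a strand over and under a singular point, a device also used in \cite{PR,PW}.
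\smallbreak
The paper is organized as follows. Section 2 fixes the notation and states the results that we quote. Section 3 defines the skein modules and decomposes them (Theorem \ref{decomp}). Section 4 defines $\U$ and proves Theorem \ref{main}. The Markov traces are classified in Section 5 (Theorem \ref{traces}). Section 6 compares $\Phi$ with $\Psi$ (Theorem \ref{phipsi}) and the universal invariant with the earlier ones (Theorem \ref{stronger}).

\section{Preliminaries}

This section collects what we need about singular links, the Homflypt skein module, the bt--algebra and graphs. Statements of \cite{AJ} are numbered as in its arXiv version.

\subsection{Singular links}
Singular links are oriented and nonempty, and they are taken up to ambient isotopy, that is, up to the moves of \cite{Ka2}. The \emph{components} of $L$ are its immersed circles, and $|L|$ is their number. The \emph{arcs} of $L$ are the connected pieces left when the singular points are removed; an arc may be a circle.

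Braids are oriented downward and read from top to bottom. The singular braid monoid $SB_n$ has generators $\sigma_i^{\pm1},\tau_i$, and we drop the index when $n=2$. We have $\sigma_i\tau_i=\tau_i\sigma_i$ and
\begin{equation}\label{slide}
\sigma_i^{e}\sigma_j^{e}\tau_i=\tau_j\sigma_i^{e}\sigma_j^{e}\qquad(|i-j|=1,\ e=\pm1).
\end{equation}
For $\varepsilon\in\{0,1\}$, the \emph{$\varepsilon$--resolution} of a singular point replaces $\tau$ by $\sigma^\varepsilon$. This operation respects isotopy, as does the replacement of $\tau$ by $\sigma^{-1}$. If $s$ is a map from the singular points of $L$ to $\{0,1\}$, then $L_s$ denotes the classical link resolved according to $s$.

A \emph{site} of $L$ is a cylinder $D^2\times[0,1]$, embedded preserving orientation, that meets $L$ in the trivial $2$--braid. Any element of $SB_2$ can be inserted at a site.

\subsection{The Homflypt skein module}
Let $R$ be a commutative ring with three units $t,z,c$. Put
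$$
\delta=\frac{t^{-1}-t}{z},\qquad h=t^2\delta+tz .
$$
Let $\Sk$ be the $R$--module generated by the singular links, subject to
\begin{equation}\label{homfly}
t^{-1}L_+-tL_-=zL_0 .
\end{equation}
The Homflypt polynomial $P$ satisfies (\ref{homfly}) and equals $1$ on the unknot $O$. Its values on $O\sqcup O$ and on the positive Hopf link are $\delta$ and $h$.

\begin{theorem}[{\cite[Theorem 2.3]{PW}}]\label{PWthm}
If $\delta^2-1$ is a unit, then $\Sk$, with the connected sum as product, is the polynomial algebra on the closures of $\tau$ and $\tau\sigma$.
\end{theorem}

Define a linear map $\res:\Sk\to R[X_0,X_1]$ by $\res(L)=\sum_sP(L_s)\prod_pX_{s(p)}$, where $p$ runs over the singular points. Up to a change of variables, this is the Paris--Rabenda polynomial.

\begin{corollary}\label{resiso}
If $\delta^2-1$ is a unit, then $\res$ is an isomorphism.
\end{corollary}
\begin{proof}
The map is multiplicative, and it sends the two generators to $\delta X_0+X_1$ and $X_0+hX_1$. The determinant of these forms is $\delta h-1=t^2(\delta^2-1)$.
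\end{proof}

\subsection{The bt--algebra}\label{btsec}
Let $\mathsf P_n$ be the monoid of set partitions of $\{1,\dots,n\}$. We write $I\preceq J$ if $I$ refines $J$, and $I*J$ for the least upper bound. By \cite[Theorems 3 and 9]{AJ}, the tied braid monoid and the tied singular braid monoid are $TB_n=\mathsf P_n\rtimes B_n$ and $TSB_n=\mathsf P_n\rtimes SB_n$. The product is $(I,\alpha)(J,\beta)=(I*\pi_\alpha(J),\alpha\beta)$, where $\pi_\alpha$ is the permutation of $\alpha$. The tie between the strands $i$ and $i+1$ is denoted by $\eta_i$.

Let $\K$ be a field with elements $u,\sqrt u,v,a,b,w$ such that $u,v-1,a,w$ are nonzero and $auw^2=a+(1-v)b$. When $R=\K$ we always take
$$
c=w^2,\qquad t=w\sqrt u,\qquad z=\frac{v-1}{\sqrt u},\qquad \lambda=\frac1{aw},
$$
so that $\delta=b\lambda$. Put $T_i=w^{-1}\sigma_i$. The bt--algebra $\E_n$ of \cite{AJtwo} is the quotient of $\K[TB_n]$ by $T_i^2=1+(u-1)\eta_i+(v-1)\eta_iT_i$, that is, by
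\begin{equation}\label{quad}
\sigma_i^2=c(1-\eta_i)+\eta_i(t^2+tz\sigma_i).
\end{equation}
A \emph{Markov trace} is a family of linear forms $\rho_n$ such that, for $X,Y$ on $n$ strands,
\begin{equation}\label{markov}
\begin{gathered}
\rho_n(XY)=\rho_n(YX),\qquad \rho_{n+1}(X)=\rho_n(X),\\
\rho_{n+1}(XT_n)=\rho_{n+1}(XT_n\eta_n)=a\rho_n(X),\qquad \rho_{n+1}(X\eta_n)=b\rho_n(X).
\end{gathered}
\end{equation}

There are three \emph{standard cases}. In the \emph{two parameter case}, $u,v,a,b$ are independent variables over $\mathbb C$; then $t,z,c,\lambda$ are algebraically independent. The other two are $u=v$ and $u=1$, the remaining variables being independent. They are the two presentations used in \cite{AJ}. In all three cases $t,z$ are algebraically independent, $\lambda\ne\delta$ and $c^4\neq t^6$. Moreover, there is a unique Markov trace $\rho$ with $\rho_1(1)=1$, and $\Upsilon(\widehat\omega)=\lambda^{n-1}\rho_n(\omega)$ is an invariant of tied links \cite{AJtrace,AJtied,AJtwo}.

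\subsection{Graphs}
A \emph{graph} is finite, has at least one vertex, may have loops and multiple edges, and has each edge labelled $0$ or $1$. Let $\Gt$ be the set of isomorphism classes of graphs. Let $\G\subset\Gt$ consist of those in which only loops may have the label $0$. Thus $\G$ is the set of graphs with one kind of ordinary edges and two kinds of loops. The free $R$--modules on these sets are denoted by $R\Gt$ and $R\G$.

\section{The skein module of tied singular links}

The goal of this section is Theorem \ref{decomp}, which separates the contributions of the different blocks of a tied singular link. Nothing is assumed here about the units $t,z,c$.

\subsection{Ties between components and ties between arcs}

\begin{definition}
An \emph{arc--tied singular link}, or \emph{ats--link}, is a pair $(L,J)$, where $L$ is a singular link and $J$ is a set partition of its arcs, taken up to isotopy. It is a \emph{cts--link} if the arcs of each component lie in a single block.
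\end{definition}

The cts--links are the combinatoric tied singular links of \cite{AJ}. Fix a nonsingular crossing of an ats--link, and let $L_+$ and $L_-$ be the ats--links in which it is positive and negative. Let $L_{\pm,\sim}$ be obtained by merging the blocks of the two crossing arcs. Let $L_{0,\sim}$ be obtained from $L_{+,\sim}$ by smoothing the crossing, both new strands being put in the merged block. The skein rule of the bt--algebra is
\begin{equation}\label{skein}
L_+-cL_-=(1-ct^{-2})L_{+,\sim}+czt^{-1}L_{0,\sim}.
\end{equation}
This is the local form of (\ref{quad}). For $u=v$ and for $u=1$ it is the rule III, respectively III$'$, of \cite[Section 7]{AJ}, with the sign of $L_-$ dictated by the quadratic relation.

\begin{definition}
The skein module $\T$ (respectively $\Tt$) is the $R$--module generated by the cts--links (respectively the ats--links), subject to (\ref{skein}).
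\end{definition}

An invariant that satisfies (\ref{skein}) is the same as a linear map defined on the skein module.

\subsection{Colored links}
A \emph{$k$--colored link} is a singular link with a surjection from its arcs to $\{1,\dots,k\}$. Let $\Ct_k$ be the module generated by the $k$--colored links, subject to (\ref{homfly}) at the crossings of two arcs of the same color, and to
\begin{equation}\label{mixed}
L_+=cL_-
\end{equation}
at the other crossings, which we call \emph{mixed}. Define $\C_k$ in the same way, using only colorings that are constant on components. The symmetric group $S_k$ acts by permuting the colors, and a subscript $S_k$ will denote coinvariants. A partition $K$ of the arcs of $L$ into $k$ blocks defines an element $[L,K]$ of $(\Ct_k)_{S_k}$.

\begin{lemma}\label{mobius}
The map $(L,J)\mapsto\sum_{K\succeq J}[L,K]$ induces isomorphisms
$$
\Tt\simeq\bigoplus_{k\ge1}(\Ct_k)_{S_k},\qquad \T\simeq\bigoplus_{k\ge1}(\C_k)_{S_k}.
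$$
\end{lemma}
\begin{proof}
Both sides are quotients of the free module on the ats--links, respectively on the cts--links. On this free module the map is unitriangular with respect to the number of blocks, hence bijective. It remains to compare the relations.

Applying (\ref{skein}) first to a crossing whose arcs are already tied, we see that the rule is equivalent to the two families
\begin{equation}\label{two}
t^{-1}L_{+,\sim}-tL_{-,\sim}=zL_{0,\sim},\qquad L_+-L_{+,\sim}=c\,(L_--L_{-,\sim}).
\end{equation}
The first relation is sent to the sum of the relations (\ref{homfly}) over the $K\succeq J$ that join the two crossing arcs. The second is sent to the sum of the relations (\ref{mixed}) over the $K\succeq J$ that separate them. By M\"obius inversion in these two posets, the sums span the same submodule as the individual relations.
\end{proof}

A singular point of a colored link is \emph{balanced} if the two incoming colors and the two outgoing colors form the same multiset. A balanced point is \emph{monochromatic} if it involves only one color. Otherwise it involves two colors, and exactly one of its resolutions, say the $\varepsilon$--resolution, respects them. We then call it a \emph{mixed point of type $\varepsilon$}.

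The relations do not alter the colors near the singular points. Hence
$$
\Ct_k=\B_k\oplus\N_k,
$$
where $\B_k$ is spanned by the links all of whose singular points are balanced, and $\N_k$ by the remaining ones. For the same reason, $\C_k$ is the direct summand of $\B_k$ spanned by the links without mixed points of type $0$.

\subsection{Moving a mixed point}
Fix two colors $p\neq q$ and $\varepsilon\in\{0,1\}$, and put $\theta_i=\tau_i\sigma_i^{-\varepsilon}$. A \emph{$(p,q)$--site} is a site whose strands have the colors $p,q$ from left to right. Inserting $\theta$ there, without changing the colors outside, creates a mixed point of type $\varepsilon$. Its $\varepsilon$--resolution is the original link.

\begin{lemma}\label{move}
The class in $\Ct_k$ of the link obtained by inserting $\theta$ at a $(p,q)$--site of a colored link $L$ does not depend on the site.
\end{lemma}
\begin{proof}
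We compute with colored braids inside a ball, giving the colors at the top. Each $\sigma_i$ exchanges two colors, and each $\theta_i$ keeps them. Note that (\ref{slide}) holds with $\theta$ in place of $\tau$.

With top colors $(p,p,q)$ we have $\sigma_1^e\sigma_2^e\theta_1=\theta_2\sigma_1^e\sigma_2^e$ for $e=\pm1$. On both sides the crossing $\sigma_2^e$ is mixed, so (\ref{mixed}) gives
$$
\sigma_1^e\sigma_2\theta_1=\theta_2\sigma_1^e\sigma_2\qquad(e=\pm1).
$$
On both sides the two strands of $\sigma_1^e$ have color $p$. Combining the two equations by (\ref{homfly}) and dividing by $z$, we get
$$
\sigma_2\theta_1=\theta_2\sigma_2\qquad\text{with top colors }(p,p,q).
$$
Starting from $\sigma_2^e\sigma_1^e\theta_2=\theta_1\sigma_2^e\sigma_1^e$, the same argument gives
$$
\sigma_1\theta_2=\theta_1\sigma_1\qquad\text{with top colors }(p,q,q).
$$
Now take the top colors $(p,p,q,q)$, and apply these identities to the first three and to the last three strands. We obtain $\sigma_2\theta_1=\theta_2\sigma_2=\sigma_2\theta_3$. Therefore
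\begin{equation}\label{jump}
\theta_1=\theta_3\qquad\text{with top colors }(p,q,p,q).
\end{equation}

Consider any two $(p,q)$--sites of $L$. Each can be shrunk to a thin neighborhood of a path joining its two strands, so by general position we may suppose them disjoint. Join the right side of the first to the left side of the second by a thin tube in the complement of $L$. The union is a ball that meets $L$ in the trivial $4$--braid with colors $(p,q,p,q)$, and (\ref{jump}) applies.
\end{proof}

\subsection{The decomposition}
Take variables $X^\varepsilon_{pq}=X^\varepsilon_{qp}$, for $\varepsilon\in\{0,1\}$ and $1\le p,q\le k$. Let $L$ be a $k$--colored link all of whose singular points are balanced. Let $M(L)$ be the monomial with one factor $X^\varepsilon_{pq}$ for each mixed point of type $\varepsilon$ and colors $p,q$. Let $L^\circ$ be obtained by resolving each mixed point according to its type. Then $L^\circ$ is the union of disjoint singular links $L^1,\dots,L^k$, one for each color. Let $\ell(L)$ be the sum of the linking numbers $\lk(L^p,L^q)$ over $p<q$.

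\begin{theorem}\label{decomp}
The formula $F(L)=c^{\ell(L)}\,L^1\otimes\cdots\otimes L^k\otimes M(L)$ defines $S_k$--equivariant isomorphisms
$$
\B_k\simeq\Sk^{\otimes k}\otimes R[X^0_{pq},X^1_{pq}:p<q],\qquad
\C_k\simeq\Sk^{\otimes k}\otimes R[X^1_{pq}:p<q].
$$
In particular, $\T\simeq\bigoplus_{k\geq1}\big(\Sk^{\otimes k}\otimes R[X^1_{pq}:p<q]\big)_{S_k}$.
\end{theorem}
\begin{proof}
A relation (\ref{homfly}) takes place inside one $L^p$, and it changes neither $\ell$ nor $M$. In a relation (\ref{mixed}) the $L^p$ and $M$ are unchanged, while $\ell(L_+)=\ell(L_-)+1$. So $F$ is well defined on $\B_k$, and it is clearly equivariant.

Since all colors occur, every $k$--colored link has a $(p,q)$--site, and we can choose it away from the ball in which a given relation takes place. By Lemma \ref{move}, the insertion of $\tau\sigma^{-\varepsilon}$ at such a site defines a linear operator $D^\varepsilon_{pq}$ on $\B_k$, for each $p<q$. These operators commute, because we can use disjoint sites. Hence there is a linear map
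$$
G(L^1\otimes\cdots\otimes L^k\otimes M)=M(D)\,(L^1\sqcup\cdots\sqcup L^k),
$$
where the union is split, $L^p$ has color $p$, and $M(D)$ is the monomial $M$ evaluated at the operators. We have $F\circ D^\varepsilon_{pq}=X^\varepsilon_{pq}F$, so $FG$ is the identity.

Conversely, $L$ is obtained from $L^\circ$ by one insertion for each mixed point, since $\tau=(\tau\sigma^{-\varepsilon})\sigma^\varepsilon$. As $\theta=\sigma\theta\sigma^{-1}$, we may suppose that the smaller color is on the left at each site. Thus $L=M(L)(D)\,L^\circ$. Now change mixed crossings of $L^\circ$ until the smaller color always passes over the larger. The result is split, and (\ref{mixed}) gives $L^\circ=c^{\ell(L)}L^1\sqcup\cdots\sqcup L^k$. So $GF$ is the identity as well.

The statement about $\C_k$ follows by taking the part of degree zero in the $X^0_{pq}$. The last statement follows from Lemma \ref{mobius}.
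\end{proof}

\section{The universal invariant}

In this section we define the invariant $\U$ and determine exactly when it identifies the two skein modules with modules of graphs.

\subsection{The state sum}
Every arc of $L$ lies on a component of $L_s$. A \emph{state} of an ats--link $(L,J)$ is a pair $(s,K)$, where $s$ is a map from the singular points to $\{0,1\}$, and $K$ is a set partition of the components of $L_s$ such that arcs in the same block of $J$ lie in the same block of $K$. We regard the blocks of $K$ as sublinks of $L_s$. We write $\lk(K)$ for the sum of the linking numbers of all unordered pairs of distinct blocks.

The graph $\Gamma(s,K)$ has the blocks of $K$ as vertices. It has one edge for each singular point $p$. This edge is labelled $s(p)$, and it joins the blocks of the two strands that replace $p$.

\begin{definition}
For an ats--link $(L,J)$, summing over all its states, we put
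$$
\U(L,J)=\sum_{(s,K)}c^{\lk(K)}\prod_{B\in K}P(B)\cdot\Gamma(s,K)\ \in R\Gt .
$$
\end{definition}

A state keeps each component of $L$ inside one block if and only if every edge labelled $0$ is a loop. Hence $\U$ sends cts--links to $R\G$.

\begin{notation}
For a singular link $L$, we write $\U(L)$ for the value of $\U$ when $J$ is the partition into components, and $\Ut(L)$ for its value when each arc is a block. Thus $\U(L)$ is obtained from $\Ut(L)$ by discarding the graphs outside $\G$.
\end{notation}

\begin{example}
Let $\Lambda_\varepsilon$ be a vertex with one loop labelled $\varepsilon$, and let $\Delta$ consist of two vertices joined by an edge labelled $1$. The closure of $\tau\sigma^{-1}$ has $\U=\Lambda_0+\delta\Lambda_1+\Delta$. In general, the terms of $\U(L)$ with one vertex form the Paris--Rabenda polynomial $\res(L)$.
\end{example}

\begin{theorem}\label{main}
Let $R$ be a commutative ring with units $t,z,c$. Then $\U$ is an invariant of ats--links that satisfies the skein rule (\ref{skein}). Moreover:
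\begin{enumerate}
\item The map $\U:\T\to R\G$ is an isomorphism if and only if $\delta^2-1$ is a unit.
\item The map $\U:\Tt\to R\Gt$ is an isomorphism if and only if $\delta^2-1$ is a unit and the ideal
$$
\mathfrak a=\big(\,c^4-t^6,\ (ct^{-1}-tc^{-1})^2-z^2\,\big)
$$
is the whole of $R$.
\end{enumerate}
\end{theorem}

\begin{corollary}
In each of the three standard cases, the invariants of cts--links (respectively ats--links) with values in a $\K$--vector space that satisfy (\ref{skein}) are exactly the maps $f\circ\U$, where $f$ is an arbitrary function on $\G$ (respectively $\Gt$), extended linearly. The invariant determines $f$.
\end{corollary}

The proof of Theorem \ref{main} needs two lemmas on unbalanced points.

\subsection{Unbalanced points}

\begin{lemma}\label{vanish}
If $\delta^2-1$ is a unit, then $\mathfrak a\,\N_k=0$ for all $k$.
\end{lemma}
\begin{proof}
Let $V$ be a colored link with an unbalanced point. A multiset with two elements is determined by its underlying set, so some color $p$ occurs on only one side of the point. Suppose that it is the incoming side; for the other case, read all the words below backwards. Using $\tau=\sigma\tau\sigma^{-1}$ if necessary, we may suppose that the incoming colors are $(r,p)$, where possibly $r=p$.

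Add on the right a third strand of color $p$. By (\ref{slide}), the braid $\sigma_2\sigma_1^2\sigma_2$ commutes with $\tau_1$. When it is placed below $\tau_1$, its four crossings are mixed. So (\ref{mixed}) gives
\begin{equation}\label{circle}
\sigma_2\sigma_1^2\sigma_2\tau_1=c^2\tau_1\qquad\text{with top colors }(r,p,p).
\end{equation}
To \emph{close} such an identity will mean to close its third strand and to put the result in $V$, in place of the singular point.

Suppose that $r\ne p$. Then the crossings of $\sigma_1^2$ are mixed, and (\ref{circle}) becomes $\sigma_2^2\tau_1=c\tau_1$. Closing this gives $hV=c\delta V$. Multiplying on the left by $\sigma_2^{-1}$ and closing gives $V=cV$. Hence $(h-\delta)V=0$. Since $h-\delta=tz(1-\delta^2)$ is a unit, $V=0$.

Suppose that $r=p$. Let $V_n$ be obtained from $V$ by replacing $\tau$ with $\sigma^n\tau$. Multiplying (\ref{circle}) on the left by $\sigma_1^n\sigma_2^{-1}$ and closing gives $V_{n+2}=c^2V_n$. By (\ref{homfly}) we also have $V_{n+2}=tzV_{n+1}+t^2V_n$. Thus $tzV_{n+1}=(c^2-t^2)V_n$, and using this twice gives $t^2z^2c^2V=(c^2-t^2)^2V$. So the second generator of $\mathfrak a$ annihilates $V$. With $Q=c^2t^{-2}$, this generator is $\alpha=Q-2+Q^{-1}-z^2$.

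Next, substitute $\sigma_2\sigma_1^2\sigma_2=tz\,\sigma_1\sigma_2\sigma_1+t^2\sigma_2^2$ in (\ref{circle}) and close. We obtain $(tzc^2+t^2h-c^2\delta)V=0$. Modulo $\alpha$ we have
\begin{align*}
zt^{-1}(tzc^2+t^2h-c^2\delta)&=t^2z^2(Q+1)+(t^2-Q)(1-t^2)\\
&\equiv-(t^2-Q^2)(t^2-Q^{-1}),\\
t^2z^2(\delta^2-1)&\equiv(t^2-Q)(t^2-Q^{-1}).
\end{align*}
The second congruence shows that $t^2-Q^{-1}$ is invertible modulo $\alpha$. The first then gives $(t^2-Q^2)V=0$, that is, $(t^6-c^4)V=0$.
\end{proof}

The ideal $\mathfrak a$ cannot be avoided. Where it vanishes, $P$ is the Jones polynomial up to sign, and a singular point has a third resolution.

\begin{lemma}\label{exotic}
If $R$ is an algebraically closed field and $\mathfrak a=0$, then $(\N_2)_{S_2}\ne0$.
\end{lemma}
\begin{proof}
Replacing $(t,z)$ by $(-t,-z)$ does not change the relations, so we may suppose that $c^2=t^3$. Choose $A$ with $A^2=t/c$. Then $t=A^{-4}$, $c=A^{-6}$ and $z=e(A^{-2}-A^2)$ with $e=\pm1$.

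Call a $2$--colored link \emph{special} if, at each singular point, both incoming strands have one color and both outgoing strands have the other. In a diagram $D$ of a special link $L$, at each singular point, join the two incoming strands to each other and the two outgoing strands to each other. This gives unoriented diagrams $D_1,D_2$, one for each color. Put
$$
I(L)=e^{|L|}(-A^3)^{-\mathrm{wr}(D)}\langle D_1\rangle\langle D_2\rangle ,
$$
where $\mathrm{wr}(D)$ is the sum of the signs of all nonsingular crossings, and $\langle\ \rangle$ is the Kauffman bracket \cite{Ka1}, with $\langle O\rangle=1$. Put $I=0$ on the links that are not special.

We check the moves of \cite{Ka2}. Invariance under the classical Reidemeister moves holds as for the Jones polynomial. The other moves preserve the writhe. Passing a strand over or under a singular point changes $D_1$ and $D_2$ by regular isotopies. The move $\sigma\tau=\tau\sigma$ transfers a curl, with its sign, from one $D_i$ to the other. The same move with antiparallel strands involves a mixed crossing, and it changes each $D_i$ by a planar isotopy. So $I$ is an invariant.

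The invariant $I$ satisfies (\ref{mixed}) because $(-A^3)^{-2}=c$. It satisfies (\ref{homfly}) by the bracket relation, since a smoothing changes $|L|$ by one. It is symmetric in the two colors. Finally, take the closure of $\tau^2$, and give one color to the two middle arcs and the other color to the two closing arcs. This link lies in $\N_2$, and $I=1$ on it.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mathcal P_k=R[X^0_{pq},X^1_{pq}:p\le q]$. Its monomials are the graphs on the vertex set $\{1,\dots,k\}$, and $S_k$ permutes them. Hence $\bigoplus_k(\mathcal P_k)_{S_k}=R\Gt$. Consider the composite
\begin{equation}\label{comp}
\Tt\ \simeq\ \bigoplus_k(\B_k\oplus\N_k)_{S_k}\longrightarrow\bigoplus_k(\B_k)_{S_k}\longrightarrow\bigoplus_k(\mathcal P_k)_{S_k}=R\Gt .
\end{equation}
The isomorphism is that of Lemma \ref{mobius}, and the first arrow is the projection. The second arrow is $F$ followed by $\res$ on each factor $\Sk$, the $p$th factor being sent to $R[X^0_{pp},X^1_{pp}]$.

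A state of $(L,J)$ is the same as a partition $K\succeq J$ of the arcs of $L$ for which all singular points are balanced, together with a resolution of the monochromatic points. Resolving these points does not change the linking numbers between different colors. Therefore the composite (\ref{comp}) is $\U$. This proves the first assertion.

Suppose that $\delta^2-1$ is a unit. By Theorem \ref{decomp} and Corollary \ref{resiso}, the second arrow is an isomorphism, and it carries $\bigoplus_k(\C_k)_{S_k}\simeq\T$ onto $R\G$. If also $\mathfrak a=R$, then the first arrow is an isomorphism by Lemma \ref{vanish}. So the conditions in (1) and (2) are sufficient.

For the converses, note that the modules and the map $\U$ commute with extension of scalars. If one of the conditions fails, we may therefore pass to an algebraically closed field in which $\delta^2=1$, or in which $\mathfrak a=0$.

If $\delta^2=1$, then $P(L)=\delta^{|L|-1}$, because this function satisfies (\ref{homfly}). The two resolutions of a singular point differ by one in their number of components. So, in every value of $\U$, the coefficient of $\Lambda_0$ is $\delta$ times that of $\Lambda_1$, and neither map is onto. If $\mathfrak a=0$, then the first arrow of (\ref{comp}) is not injective, by Lemma \ref{exotic}.
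\end{proof}

The next proposition shows that, for general parameters, different functions on graphs give different invariants already on links without ties.

\begin{proposition}
If $(c-t^2)^2-ct^2z^2$ is a unit, as happens in the two parameter case, then $\T$ and $\Tt$ are spanned by the singular links without ties.
\end{proposition}
\begin{proof}
The given element is the resultant of $Z^2-c$ and $Z^2-tzZ-t^2$. So there is a polynomial $\sum f_nZ^n$ congruent to $0$ modulo the first and to $1$ modulo the second. Describe the partition by finitely many ties, that is, pairs of points of the link. Choose one tie, and a site that joins its two arcs and avoids the ends of the other ties. Let $L_n$ be obtained by removing this tie and inserting $\sigma^n$ at the site. Let $L_{n,\sim}$ be the same link with the two strands of the site tied. By (\ref{two}),
$$
\sum f_n(L_n-L_{n,\sim})=0,\qquad \sum f_nL_{n,\sim}=L_{0,\sim}.
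$$
So the given link $L_{0,\sim}$ equals $\sum f_nL_n$, and we conclude by induction on the number of ties.
\end{proof}

\section{Markov traces on the singular bt--algebra}

Here we translate Theorem \ref{main} into a classification of traces. The field $\K$ is any field as in Subsection \ref{btsec}.

The singular bt--algebra $\mathcal{SE}_n$ is the quotient of $\K[TSB_n]$ by (\ref{quad}), cf.\ \cite{FR}. It is graded by the number of singular points. A Markov trace of \emph{degree $m$} is a family of linear forms on the $\mathcal{SE}_n$ that satisfies (\ref{markov}) and vanishes in the other degrees.

We use the Alexander and Markov theorems \cite[Theorems 10 and 11]{AJ}. Every cts--link is the closure of a tied singular braid. Two such braids have the same closure if and only if they are related by the moves $XY\leftrightarrow YX$, the moves $X\leftrightarrow X\sigma_n^{\pm1}$, and the addition or removal of a tie between two strands in the same cycle of the permutation.

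For $m\ge1$, let $g_m$ be the number of graphs in $\G$ with $m$ edges and no isolated vertex, and put $g_0=1$. We write $\Gamma\sqcup\bullet$ for $\Gamma$ with an isolated vertex added.

\begin{theorem}\label{traces}
Suppose that $\delta^2\ne1$. The Markov traces of degree $m$ on the singular bt--algebra are exactly the families
$$
\rho_n(\omega)=\lambda^{1-n}f(\U(\widehat\omega))\qquad(\omega\in TSB_n),
$$
where $f:\G\to\K$ is supported on the graphs with $m$ edges and satisfies
\begin{equation}\label{isolated}
f(\Gamma\sqcup\bullet)=(\lambda-k\delta)f(\Gamma)\qquad\text{if $\Gamma$ has $k$ vertices.}
\end{equation}
They form a vector space of dimension $g_m$, and $\log g_m\sim m\log m$.
\end{theorem}
\begin{proof}
We claim that the formula $I(\widehat\omega)=\lambda^{n-1}\rho_n(\omega)$ gives a bijection between the Markov traces and the linear forms $I$ on $\T$ such that $I(L\sqcup O)=\lambda I(L)$, where $O$ is a split unknot without ties.

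Let $I$ be such a form. By (\ref{two}), $\rho_n$ respects (\ref{quad}). The rules (\ref{markov}) follow, since a tie from a component to itself has no effect, and a split tied unknot multiplies $I$ by $\delta=b\lambda$.

Conversely, let $\rho$ be a Markov trace. From
$$
T_n^{-1}=T_n+(u^{-1}-1)T_n\eta_n+(1-v)u^{-1}\eta_n
$$
we get $\rho_{n+1}(X\sigma_n^{\pm1})=\lambda^{-1}\rho_n(X)$. So $I$ respects the first two moves. For the third, observe that
$$
\rho_n(J,\beta)=\rho_n\big((J,1)(J,\beta)\big)=\rho_n\big((J,\beta)(J,1)\big)=\rho_n(J*\pi_\beta(J),\beta).
$$
Iterating, $\rho_n(J,\beta)$ depends on $J$ only through the least $\pi_\beta$--invariant partition above $J$. Let $i,j$ be in one cycle of $\pi_\alpha$. After conjugation, we may suppose that this cycle contains $n$. Write $(J,\alpha)\sigma_n\eta_n=(J',\beta)$, with $\beta=\alpha\sigma_n$. The cycle of $\pi_\beta$ through $n$ contains $i$ and $j$, and $J'$ joins two consecutive elements of this cycle. Hence the least invariant partition above $J'$ has the whole cycle in one block, and it does not change if we join $i$ and $j$ in $J$. Therefore $\rho_n(J,\alpha)=\lambda\rho_{n+1}(J',\beta)$ does not change either, and $I$ is an invariant of cts--links.

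To verify (\ref{skein}) at a crossing, make this crossing singular. By the Alexander theorem, the resulting cts--link is the closure of a braid $\omega\tau_i$ whose last letter is the new singular point. The four links in (\ref{skein}) are then the closures of $\omega\sigma_i$, $\omega\sigma_i^{-1}$, $\omega\sigma_i\eta_i$ and $\omega\eta_i$. So (\ref{skein}) follows from (\ref{quad}). The rule for $L\sqcup O$ follows from $\rho_{n+1}(X)=\rho_n(X)$, and the claim is proved.

By Theorem \ref{main}, $I=f\circ\U$ for a unique $f$. In a state of $L\sqcup O$, the circle $O$ either forms a block or joins one of the $k$ blocks of a state of $L$. So $\U(L\sqcup O)$ is obtained from $\U(L)$ by the substitution $\Gamma\mapsto(\Gamma\sqcup\bullet)+k\delta\,\Gamma$. Since $\U$ is onto, the condition on $I$ is equivalent to (\ref{isolated}). The values of $f$ can thus be chosen freely on the graphs without isolated vertices, or on the single vertex if $m=0$, and they determine $f$. This gives the dimension.

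A graph counted by $g_m$ has at most $2m$ vertices. So $g_m$ is at most the number of monomials of degree $m$ in $\binom{2m}2+4m$ variables, which is at most $(6m+12)^m$. On the other hand, counting simple graphs on $k=\lceil m/\log m\rceil$ vertices gives, for large $m$,
$$
g_m\ge\frac1{k!}\binom{k(k-1)/2}{m}\ge k^{-k}\Big(\frac{k(k-1)}{2m}\Big)^m .
$$
The logarithms of both bounds are asymptotic to $m\log m$.
\end{proof}

\begin{example}
In $\G$ there are $3$, $7$ and $21$ connected graphs with $1$, $2$ and $3$ edges. Hence $g_1=3$, $g_2=7+6=13$ and $g_3=21+21+10=52$. For the singular Hecke algebra, the corresponding dimensions are $2$, $3$ and $4$ \cite[Theorem 4.7]{PR}.
\end{example}

\section{Comparison of invariants}

In this section we recover the earlier invariants from $\Ut$, and we compare them with each other and with the universal invariant. We work in the standard cases, and all the links that we compare are without ties.

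\subsection{The invariants obtained by desingularization}
After adjoining four variables, the general element of $\E_2$ is
$$
\xi=\eta\,(x_0+x_1\sigma)+(1-\eta)(y_0+y_1\sigma).
$$
For $L=\widehat\omega$, let $W(L)$ be the value of $\Upsilon$ on the linear combination obtained by replacing each $\tau_i$ in $\omega$ with the corresponding $\xi_i$.

Consider any family of homomorphisms $SB_n\to\E_n$ that is compatible with the inclusions and sends $\sigma_i$ to $wT_i$. It sends $\tau_1$ into $\E_2$, and each $\tau_i$ is conjugate to $\tau_1$ by a braid that also carries $\sigma_1,\eta_1$ to $\sigma_i,\eta_i$. So the invariant obtained from this family by the Jones recipe is a specialization of $W$. This applies to the invariants of \cite{AJ} and \cite{FR}. In particular, we have:
$$
\begin{array}{c|c|c}
\text{invariant}&\text{image of }\tau&(x_0,x_1,y_0,y_1)\\ \hline
\Phi&x\eta+y\eta\sigma&(x,y,0,0)\\
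\Psi&x+y\sigma&(x,y,x,y)\\
\Psi^{\rm sk}&x\eta+y\sigma&(x,y,0,y)
\end{array}
$$
For $u=v$, the first two are the invariants $\Phi_{x,y}$ and $\Psi_{x,y}$ of \cite[Section 5]{AJ}. For $u=1$ they are $\Phi'_{x,y}$ and $\Psi'_{x,y}$, up to a change of variables. The third is the invariant defined by the desingularization rule IV$'$ of \cite[Theorem 13]{AJ}. It is identified with $\Psi$ there, but we must keep the two apart; see Remark \ref{twopsi}.

\begin{proposition}\label{special}
The polynomial $W(L)$ is obtained from $\Ut(L)$ by replacing each graph $\Gamma$ with $k$ vertices by
$$
\prod_{j=1}^{k-1}(\lambda-j\delta)\prod_{\text{loops }e}x_{\varepsilon(e)}\prod_{\text{other edges }e}y_{\varepsilon(e)},
$$
where $\varepsilon(e)$ is the label of $e$.
\end{proposition}
\begin{proof}
Theorem \ref{traces} with $m=0$ gives, for a tied link without singular points,
\begin{equation}\label{ups}
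\Upsilon(L,J)=\sum_{K\succeq J}c^{\lk(K)}\prod_{j=1}^{|K|-1}(\lambda-j\delta)\prod_{B\in K}P(B),
\end{equation}
cf.\ \cite{CJKL,PdW}. Expand each $\xi$ into its four terms. In (\ref{ups}), a factor $\eta$ selects the partitions $K$ that join the two strands, and a factor $1-\eta$ selects those that separate them.
\end{proof}

\subsection{Differences between $\Phi$ and $\Psi$}
We use a single family of $4$--braids. Put
$$
\gamma=(\sigma_1\sigma_2^{-1})^3\in B_3,\qquad \kappa=(\sigma_2\sigma_3^{-1})^3\sigma_1\sigma_2\sigma_3\in B_4 .
$$
For $\alpha,\beta\in SB_2\subset SB_4$, let $L(\alpha,\beta)$ be the closure of $\alpha\kappa^2\beta\kappa^{-1}$. By conjugation,
\begin{equation}\label{swap}
L(1,\beta)=L(\beta,1).
\end{equation}
Let $G_j$ and $H_j$ be the closures of the $3$--braids $\sigma_1\sigma_2\gamma\sigma_1^j\gamma^{-1}$ and $\sigma_1^{j+1}\sigma_2$.

\begin{lemma}\label{delete}
Let $j\geq1$.
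\begin{enumerate}
\item In $L(\sigma,\sigma^j)$, the strand starting at position $1$ closes to an unknot. The rest of the link is $G_j$, and the linking number between the two is $1$.
\item In $L(\sigma^j,\sigma)$, the strand starting at position $3$ closes to an unknot. The rest of the link is $H_j$, and the linking number between the two is $1$.
\item $P(G_j)\ne P(H_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The braid $\gamma$ is the Borromean braid: it is pure, and it becomes trivial when any strand is deleted. So the strands of $\kappa$ go from the positions $1,2,3,4$ to $4,1,2,3$. Let $\kappa_i$ be obtained by deleting from $\kappa$ the strand that starts at $i$. Then $\kappa_1=\gamma$ and $\kappa_2=\kappa_3=\sigma_1\sigma_2$.

Along the five factors of $\sigma_1\cdot\kappa\cdot\kappa\cdot\sigma_1^j\cdot\kappa^{-1}$, the first strand visits the positions $1,2,1,4,4,1$. Deleting it leaves $\kappa_2\kappa_1\sigma_1^j\kappa_1^{-1}$. Along $\sigma_1^j\cdot\kappa\cdot\kappa\cdot\sigma_1\cdot\kappa^{-1}$, the third strand visits $3,3,2,1,2,3$. Deleting it leaves $\sigma_1^j\kappa_3\kappa_2\kappa_3^{-1}=\sigma_1^{j+1}\sigma_2$. In both cases the exponent sum drops from $j+4$ to $j+2$, so the linking number is $1$. This proves (1) and (2).

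The determinant of a link is determined by $P$. By Burau's formula \cite[Theorem 3.11]{Bi}, for the closure of $\beta\in B_3$ it equals $|2-\operatorname{tr}M(\beta)|$, where $M$ is the representation
$$
M(\sigma_1)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad M(\sigma_2)=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
$$
We have $M(\sigma_1\sigma_2)=\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$ and
$$
M(\gamma)=\begin{pmatrix}13&8\\8&5\end{pmatrix},\qquad
M(\gamma\sigma_1^j\gamma^{-1})=1+j\begin{pmatrix}-104&169\\-64&104\end{pmatrix}.
$$
So the traces for $G_j$ and $H_j$ are $1-129j$ and $1-j$. The determinants are $129j+1$ and $j+1$.
\end{proof}

\begin{theorem}\label{phipsi}
In each of the three standard cases, the following statements hold. All the links in them have one singular point.
\begin{enumerate}
\item The links $L(\tau,\sigma^2)$ and $L(\sigma^2,\tau)$ are distinguished by $\Psi$ and by $\Psi^{\rm sk}$, but not by $\Phi$.
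\item The links $L(\tau,\sigma)$ and $L(\sigma,\tau)$ are distinguished by $\Phi$, but neither by $\Psi$ nor by $\Psi^{\rm sk}$.
\item The singular knots $L(\tau\sigma,\sigma^2)$ and $L(\sigma^2,\tau\sigma)$ are distinguished by $\Psi$, hence by $\Ut$, but not by $\U$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $d_j=c(\lambda-\delta)\big(P(G_j)-P(H_j)\big)$, which is nonzero by Lemma \ref{delete}. By (\ref{homfly}) and (\ref{swap}),
$$
zP(L(\sigma,\sigma^2))=t^{-1}P(L(\sigma^2,\sigma^2))-tP(L(1,\sigma^2))=zP(L(\sigma^2,\sigma)).
$$
The links $L(\sigma,\sigma^2)$ and $L(\sigma^2,\sigma)$ have two components. So (\ref{ups}) and Lemma \ref{delete} give
\begin{equation}\label{diff}
\Upsilon(L(\sigma,\sigma^2))-\Upsilon(L(\sigma^2,\sigma))=d_2 .
\end{equation}

(1) By (\ref{swap}), the two $0$--resolutions are the same knot. The $1$--resolutions are $L(\sigma,\sigma^2)$ and $L(\sigma^2,\sigma)$, and in each of them the resolved crossing involves both components. In $\Phi$ these components are tied, so $\Upsilon$ reduces to $P$ and the two values agree. By (\ref{diff}), the values of $\Psi$ differ by $yd_2$, and so do those of $\Psi^{\rm sk}$.

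(2) The $0$--resolutions coincide by (\ref{swap}), and both $1$--resolutions are $L(\sigma,\sigma)$. This link has three components: the closures $C_1$ and $C_3$ of the first and third strands, and a component $C_2$ formed by the other two strands. The singular point joins $C_1$ to $C_2$ in $L(\tau,\sigma)$, and $C_3$ to $C_2$ in $L(\sigma,\tau)$. In each $0$--resolution the two smoothed strands therefore lie on one component, and a tie between them has no effect. Hence the values of $\Psi$ agree, and so do those of $\Psi^{\rm sk}$. In $\Phi$, the $1$--resolution has the tied block $C_1\cup C_2=H_1$ in the first case, and $C_2\cup C_3=G_1$ in the second. By (\ref{ups}), the two values differ by $-yd_1$.

(3) The $1$--resolutions coincide, and the $0$--resolutions are $L(\sigma,\sigma^2)$ and $L(\sigma^2,\sigma)$. So the two knots have the same polynomial $\res$. On a singular knot $\U$ involves only graphs with one vertex, so the values of $\U$ agree. By (\ref{diff}), the values of $\Psi$ differ by $xd_2$.
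\end{proof}

\begin{remark}\label{twopsi}
By part (3) and Theorem \ref{main}, $\Psi$ is not the restriction of any invariant of cts--links satisfying (\ref{skein}). In particular $\Psi\neq\Psi^{\rm sk}$. The reason is that $\tau_i\mapsto x+y\sigma_i$ does not respect the relation $\tau_i\eta_j=\sigma_i\eta_j\sigma_i^{-1}\tau_i$ of $TSB_n$ when $|i-j|=1$ and $x\ne0$. So the assertions of \cite[Section 7]{AJ} about $\Psi$ on cts--links should be read as assertions about $\Psi^{\rm sk}$. Parts (1) and (2) answer the question of \cite{AJ} under either reading.
\end{remark}

\subsection{Comparison of the universal invariant with the known invariants}
We now take the two parameter case. By Proposition \ref{special}, two links with the same $W$ in this case have the same $W$ in the other two.

\begin{theorem}\label{stronger}
Consider singular links with $m$ singular points.
\begin{enumerate}
\item If $m\le1$, then $W$ and $\Ut$ distinguish the same pairs.
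\item If $m=2$, the closures of $\tau_1\sigma_2^2\tau_3$ and $\sigma_1^2\tau_2\tau_3$ have the same $W$, and they are distinguished by $\U$.
\item If $m\ge3$, there are $m!/2$ singular links with the same $W$ that are pairwise distinguished by $\U$. There are also $m!/2$ singular knots with the same $W$ that are pairwise distinguished by $\Ut$. The members of each family differ only by crossing changes, so they have the same chord diagram.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) A graph with at most one edge is determined by its number of vertices and by its monomial in $x_0,x_1,y_0,y_1$. The polynomials assigned to these graphs in Proposition \ref{special} are therefore linearly independent over $\mathbb C(t,z,c)$, as one sees from their degrees in $\lambda$.

For the other parts we use a consequence of (\ref{markov}). If $Z_i$ is a linear combination of $1,\sigma_i,\eta_i,\sigma_i\eta_i$ and $X\in\E_i$, then $\rho_{i+1}(XZ_i)=\rho_i(X)\rho_2(Z_1)$, where $Z_1$ is the same combination with index $1$. Take words $\omega^{1},\dots,\omega^{n-1}\in SB_2$, place $\omega^i$ on the strands $i,i+1$, and multiply them in this order. It follows that the value of $W$ on the closure does not change when the words are permuted.

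(2) The values of $W$ agree by what we have just said. Consider the graph with two vertices, each carrying one loop labelled $1$. Both links have two components, and their resolutions with $s\equiv1$ are positive Hopf links. In the first link each component has one singular point, so the coefficient of this graph is $c$. In the second link both singular points lie on one component, so the coefficient is $0$.

(3) Fix $\varepsilon\in\{0,1\}$. For each ordering $l=(l_1,\dots,l_m)$ of $1,2,4,\dots,2^{m-1}$, let $L_l$ be the closure of
$$
\prod_{i=1}^m\tau_i\sigma_i^{2l_i-\varepsilon}\ \in SB_{m+1}.
$$
It is a singular knot if $\varepsilon=0$, and it has $m+1$ components if $\varepsilon=1$. The $L_l$ differ by crossing changes, and they have the same $W$.

The resolution $s\equiv\varepsilon$ of $L_l$ is a chain of unknots $O_1,\dots,O_{m+1}$. We have $\lk(O_i,O_{i+1})=l_i$, and the other linking numbers vanish. The $i$th singular point joins $O_i$ to $O_{i+1}$.

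Consider the graphs with three vertices and all labels equal to $\varepsilon$, in which exactly two edges are not loops, and these two form a path whose middle vertex carries no loop. A state has such a graph exactly when $s\equiv\varepsilon$ and $K$ cuts the chain into three intervals, the middle one being a single circle. So the sum of the coefficients of these graphs in $\Ut(L_l)$ is
$$
\sum_{i=1}^{m-1}c^{\,l_i+l_{i+1}}\,P(O_1\cup\dots\cup O_i)\,P(O_{i+2}\cup\dots\cup O_{m+1}).
$$
A Homflypt polynomial is never zero, since it specializes to $1$ when $\delta=1$. The exponents $l_i+l_{i+1}$ are distinct, and $c$ is transcendental over $\mathbb C(t,z)$. So this sum determines the set of exponents. Their binary expansions give the pairs $\{l_i,l_{i+1}\}$, and these determine $l$ up to reversal. We thus obtain $m!/2$ different values. When $\varepsilon=1$, all the graphs used belong to $\G$, so the links are already distinguished by $\U$.
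\end{proof}

\end{document}
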